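\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uW}{\underline{W}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

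\begin{document}

\title[Galois groups of Frobenius polynomials and Weyl groups]
{Galois groups of Frobenius polynomials and Weyl groups of $\ell$-adic and mod $\ell$ monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semisimple compatible system of $\ell$-adic representations of a number field $K$
that arises from geometry and has connected algebraic monodromy groups $\bG_\ell$.
We prove that there is a number field $E$ such that, for a density one set of places $v$ of $K$,
the Galois group over $E$ of the characteristic polynomial of Frobenius at $v$ is the Weyl group of
$\bG_\ell$, and also that of the mod $\ell$ algebraic envelope. Here $\ell$ is any prime split in $E$
outside a set of density zero. Neither the Mumford--Tate conjecture nor a Riemann hypothesis is assumed.
The proof uses a Chebotarev density theorem in a range that is polynomial in the degree and the root
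discriminant of the field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compatible systems and Frobenius fields}
Fix a number field $K$ with absolute Galois group $\Gal_K$. A \emph{compatible system} is a family of
continuous representations
$$\{\rho_\ell:\Gal_K\to\GL_n(\Q_\ell)\}_\ell,$$
one for each rational prime, with the following property: for all but finitely many finite places $v$ of $K$
there is a polynomial $P_v$ over $\Q$ such that, whenever $v\nmid\ell$, the representation $\rho_\ell$ is unramified
at $v$ and $\rho_\ell(\Frob_v)$ has characteristic polynomial $P_v$. Only such places will be considered.
As in \cite{DH24}, the system \emph{arises from geometry} if every $\rho_\ell$ is a subquotient of
$\bigoplus_i H^{w_i}(X_{i,\overline K},\Q_\ell(m_i))$, for a fixed finite list of smooth projective
varieties $X_i/K$ and integers $w_i,m_i$. The \emph{Frobenius field} $F_v$ is the splitting field of
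$P_v$ over $\Q$.

\subsection{Monodromy groups and their Weyl groups}
Suppose that the $\rho_\ell$ are semisimple. Write $\Gamma_\ell$ for the image of $\rho_\ell$, $\bG_\ell$ for
its Zariski closure, and $\bar\Gamma_\ell\subset\GL_n(\F_\ell)$ for the image of the semisimplified reduction
$\bar\rho_\ell$. By Serre \cite{Se81a}, the reductive groups $\bG_\ell$ all become connected after one
finite extension of $K$. The following is known for all, or all large, $\ell$.

\begin{thm}\label{known}
Let $\{\rho_\ell\}_\ell$ be a semisimple compatible system arising from geometry, with $\bG_\ell$ connected.
\begin{enumerate}[(i)]
\item \cite{Se81a} There is a subtorus $\bT\subset\mathbb G_{m,\Z}^n$ to which the maximal tori of every
$\bG_\ell$ are conjugate in $\GL_n$ over $\overline\Q_\ell$. This holds without the geometric hypothesis.
\item \cite{Bo80},\cite{Se13} Each $\Gamma_\ell$ is open in $\bG_\ell(\Q_\ell)$, and there is a finite
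extension $K'/K$ such that the image of $\Gal_{K'}$ in $\prod_\ell\Gamma_\ell$ is $\prod_\ell\rho_\ell(\Gal_{K'})$.
\item \cite{Hu15,Hu23},\cite{DH24} For $\ell\gg0$ there is a connected reductive group
$\uG_\ell\subset\GL_{n,\F_\ell}$, the \emph{algebraic envelope}, such that $\bar\Gamma_\ell$ is a subgroup of
$\uG_\ell(\F_\ell)$ of index bounded independently of $\ell$. The groups $\uG_\ell$ and $\bG_\ell$ have the
same formal bi-character: up to conjugacy over an algebraic closure, a maximal torus and its intersection
with the derived group come from the same pair of subtori of $\mathbb G_{m,\Z}^n$.
\end{enumerate}
\end{thm}

Serre's conjectures \cite{Se94} predict that all the $\bG_\ell$ and $\uG_\ell$ come from one reductive group $G/\Q$,
in which $\Frob_v$ defines a rational conjugacy class. If so, then for most $v$ the field $F_v$ is an extension of the
splitting field of the quasi-split inner form of $G$, with Galois group the Weyl group of $G$.
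Thus a single typical polynomial $P_v$ should determine not only the maximal torus of the monodromy groups,
as in Serre's theory of Frobenius tori, but also their Weyl group.

\subsection{Main results}
We prove this prediction without having the group $G$.

\begin{thm}\label{main}
Let $\{\rho_\ell:\Gal_K\to\GL_n(\Q_\ell)\}_\ell$ be a semisimple compatible system arising from geometry, with
$\bG_\ell$ connected. There exist a finite Galois extension $E/\Q$, a Weyl group $W$, a set $\sS$ of places of $K$
of Dirichlet density one, and a set $\cL$ consisting of the primes that split completely in $E$ with
a set of density zero removed, such that the following assertions hold.
\begin{enumerate}[(i)]
\item For $\ell\in\cL$, the groups $\bG_\ell$ and $\uG_\ell$ are split and their Weyl groups are isomorphic to $W$.
\item For $v\in\sS$, the field $F_v$ contains $E$ and $\Gal(F_v/E)\simeq W$.
\item For every number field $L\supset E$, the places with $F_v\cap L=E$ have Dirichlet density one.
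\item Suppose that $W$ has no irreducible factor of type $B_4$. For $v\in\sS$ and $\ell\in\cL$, there is a
multiplicity preserving bijection from the roots of $P_v$ to the weights of $\rho_\ell$ that carries
$\Gal(F_v/E)$ onto the Weyl group of $\bG_\ell$.
\end{enumerate}
\end{thm}

The isomorphisms in (i) and (ii) are isomorphisms of reflection groups; see \S\ref{regular} for the action of
$\Gal(F_v/E)$. Part (iv) gives the factorization of almost every Frobenius polynomial.

\begin{cor}\label{factor}
In the situation of Theorem \ref{main}(iv), the irreducible factors of $P_v$ over $E$ correspond to the Weyl orbits
of weights of $\rho_\ell$. The degree of a factor is the size of the orbit, and its exponent is the
multiplicity of the weights. In particular, $P_v$ is irreducible over $E$ if and only if the
tautological representation of $\bG_\ell$ is irreducible and minuscule.
\end{cor}

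The main analytic input is the following. We write $\rd(L)=|\mathrm{disc}(L)|^{1/[L:\Q]}$.

\begin{thm}\label{cheb}
For every $\epsilon>0$ there exist $\delta>0$ and $x_0$ with the following property. Let $x\geq x_0$, let $L/\Q$ be
Galois with $[L:\Q]\leq x^\delta$ and $\rd(L)\leq x^\delta$, and let $C\subset\Gal(L/\Q)$ be stable under
conjugation. Then
$$\Bigg|\sum_{p\leq x,\ \Frob_p\subset C}\frac{\log p}{p}-\frac{|C|}{[L:\Q]}\log x\Bigg|\leq\epsilon\log x .$$
\end{thm}

\subsection{Connections to earlier works}
Chavdarov \cite{Ch97} studied the irreducibility of Frobenius polynomials when the monodromy is the full
symplectic group. Zywina \cite{Zy14} identified their generic Galois group with the Weyl group for abelian
varieties that satisfy the Mumford--Tate conjecture; see \cite{JKZ13} for random elements of arithmetic groups.
In these works a group over $\Q$ is given. The Galois group then lies in the Weyl group a priori, and it is enough to
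show that it meets every conjugacy class.

For a general compatible system there is no such upper bound. Larsen and Pink \cite{LP92} embed $\Gal(F_v/\Q)$ in the
symmetry group $\Pi$ of the weights, and use linearly disjoint Frobenius fields to control $\bG_\ell$ for a density one
set of $\ell$; see also \cite{La95}. We use both ideas. However, each prime $\ell$ sees only conjugacy classes in $\Pi$,
and the set of classes that a subgroup meets does not determine even its order.
For instance, the subgroup of $(\Z/2)^3$ generated by $(1,0,0)$ and $(0,1,1)$ meets every $S_3$-orbit.
We therefore compare the frequencies of the classes. This requires $\ell$ to be as large as a small power of $Nv$,
and Theorem \ref{cheb} is what makes that range accessible without a Riemann hypothesis.

The idea of playing Frobenius congruences against Hadamard's inequality in a weighted interpolation determinant is not
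ours. It comes from the recent work on Landau--Siegel zeros; see \cite{Ba26}, which gives upper bounds of the type in
Theorem \ref{cheb} for fields of fixed degree, and the references there. What we need in addition is uniformity in the degree.
Our large sieve follows the amplification method of Linnik, and, as in \cite{TZ23}, uses monomial characters to avoid
Artin's holomorphy conjecture.

Theorem \ref{main} falls short of the conjectures that $\bG_\ell$ is independent of $\ell$ and that $\uG_\ell$ has the
root datum of $\bG_\ell$ for \emph{all} large $\ell$. We do not prove them, and we make no claim about the primes outside $\cL$.

\subsection{Outline of the article}
Section 2 relates Frobenius fields to maximal tori of the envelopes and proves three lemmas on reflection groups.
The first says that being a reflection group can be read from the distribution of characteristic polynomials.
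Section 3 proves Theorem \ref{cheb} and a large sieve inequality. In section 4 we reduce Theorem \ref{main} to
Proposition \ref{mainprop}. We prove that proposition by computing in two ways how a prime $\ell$ splits in the
fields $F_v$.

\section{Frobenius fields and reflection groups}
From now on $\{\rho_\ell\}_\ell$ is as in Theorem \ref{main}, and implied constants may depend on it.

\subsection{The symmetry group of the weights}
We first normalize the system. By \cite[Theorem 1.1(ii)]{BH26}, there are faithful representations $r_\ell$ of the
abelianizations $\bG_\ell^{\mathrm{ab}}$ such that $\{r_\ell\circ\rho_\ell\}_\ell$ is a compatible system.
Let $n_0$ be the dimension of $\rho_\ell$, and replace $\rho_\ell$ by
$\rho_\ell\oplus(r_\ell\circ\rho_\ell)^{\oplus(n_0+1)}$. This changes neither $\bG_\ell$ nor $F_v$, since the new
eigenvalues are monomials in the old ones.

The new system arises from geometry. Indeed, its weights are independent of $\ell$ by Theorem \ref{known}(i), and roots are
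differences of weights, so there are only finitely many possibilities for $\bG_\ell$ and its two representations over an
algebraically closed field. Hence $r_\ell$ embeds in a tensor construction on the old representation
that is independent of $\ell$, and we apply the K\"unneth formula and Poincar\'e duality.
The new envelope maps to the old one by a central isogeny, so the two have the same Weyl group and are split together.
Finally, the old multiplicity of a weight, or of a root of $P_v$, is the remainder of the new one modulo $n_0+1$.
So it suffices to prove Theorem \ref{main} for the new system, whose dimension we call $n$.

Let $\X$ be the character group of $\bT$ and $r$ its rank. It is generated by the weights $e_1,\dots,e_n$.
Let $\Pi$ be the finite group of automorphisms of $\X$ that preserve this multiset.
The Weyl groups of $\bG_\ell$ and $\uG_\ell$ give subgroups $W_\ell$ and $\uW_\ell$ of $\Pi$, well defined up to conjugacy.
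The weights of multiplicity greater than $n_0$ are the weights of $r_\ell$. They span a $\Pi$-stable
subspace $\X_0\subset\X_\Q$. This is the fixed space of $W_\ell$, and by Theorem \ref{known}(iii) also that of $\uW_\ell$.
A subgroup of $\Pi$ is called \emph{full} if it is generated by reflections and has fixed space $\X_0$.

For a subgroup $N\subset\Pi$, let $[N]$ be the set of conjugacy classes of $\Pi$ that meet $N$. Let $u_N$ be the
probability measure $u_N(\mathfrak c)=|N\cap\mathfrak c|/|N|$ on the conjugacy classes of $\Pi$. Its values lie in
$|\Pi|^{-1}\Z$.

\subsection{Regular elements}\label{regular}
Fix a finite $\Pi$-stable set $\Xi\subset\X\setminus\{0\}$ containing the nonzero differences $e_i-e_j$.
For each permutation $\sigma\in S_n$ that does not preserve $\bT$, we also require $\Xi$ to contain a character that is trivial on
$\bT\cap\sigma^{-1}\bT$. Call a point $t$ of $\bT$ \emph{regular} if $\chi(t)\neq1$ for all $\chi\in\Xi$.
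In that case $\Pi$ acts simply transitively on the points of $\bT$ with the same characteristic polynomial as $t$.

A polynomial $P$ over a perfect field $k$ is \emph{regular} if it is the characteristic polynomial of a regular
$t\in\bT(\overline k)$. The rule
$$\sigma(\chi(t))=(\varphi_P(\sigma)\chi)(t)\qquad(\chi\in\X)$$
then defines a homomorphism $\varphi_P:\Gal_k\to\Pi$. It is well defined up to conjugacy, and it cuts out the splitting field of $P$.
A matrix is regular if its characteristic polynomial is, and a place $v$ is regular if $P_v$ is. We put $\varphi_v=\varphi_{P_v}$.
For a regular matrix $g$ over $\F_\ell$ with characteristic polynomial $P$, we write $\varphi(g)$ for the conjugacy class of
the image of Frobenius under $\varphi_P$.
If $v\nmid\ell$ and $\bar\rho_\ell(\Frob_v)$ is regular, then $v$ is regular, $\ell$ is unramified in $F_v$, and
\begin{equation}\label{recip}
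\varphi_v(\Frob_\ell)\in\varphi(\bar\rho_\ell(\Frob_v)).
\end{equation}
For a fixed regular $v$, this applies to all $\ell\gg0$.

Since $\bG_\ell$ is connected, the places whose Frobenius lies in a given proper closed conjugation-stable subset of $\bG_\ell$ have
density zero \cite{Se81b}. So the regular places have density one. The roots of unity in the fields $F_v$ have bounded order,
so for the same reason we can fix a regular place $v_0$. We put $E_0=F_{v_0}$.

By \cite{De74}, there is a constant $c$ such that the roots of $P_v$, multiplied by $Nv^c$, are algebraic integers whose conjugates have
absolute value at most $Nv^{2c}$, with finitely many exceptions $v$. As $[F_v:\Q]\leq|\Pi|$, it follows that
\begin{equation}\label{disc}
\log|\mathrm{disc}(F_v)|=O(\log Nv).
\end{equation}

\subsection{Maximal tori of the envelopes}\label{tori}
The roots of $\uG_\ell$ belong to $\Xi$. Hence a regular $g\in\uG_\ell(\F_\ell)$ is semisimple and lies in a unique maximal torus $S$,
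and $\varphi(g)$ describes the action of Frobenius on the character group of $S$. In particular:
\begin{itemize}
\item if $\varphi(g)$ is the trivial class, then $\uG_\ell$ is split;
\item if $\uG_\ell$ is split, then $\varphi(g)\in[\uW_\ell]$.
\end{itemize}
The analogous statements hold for regular elements of $\bG_\ell(\Q_\ell)$ and the action of $\Gal_{\Q_\ell}$.
Let $\cL_1$ be the set of $\ell\gg0$ for which $\uG_\ell$ is split. By \eqref{recip} it contains all large primes that split completely in $E_0$.

Let $F$ be the indicator function of a conjugacy class of $\Pi$. For $\ell\in\cL_1$, define a class function on $\uG_\ell(\F_\ell)$ by
$$F_\ell(g)=F(\varphi(g))-u_{\uW_\ell}(F)\quad\text{if $g$ is regular},\qquad F_\ell(g)=0\quad\text{otherwise}.$$

\begin{lem}\label{modl}
For $\ell\in\cL_1$, the proportion of non-regular elements in $\bar\Gamma_\ell$ is $O(1/\ell)$. For distinct $\ell,\ell'\in\cL_1$,
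the mean of $(F_\ell\circ\bar\rho_\ell)(F_{\ell'}\circ\bar\rho_{\ell'})$ over $\Gal_K$ is $O(1/\ell)$.
\end{lem}

\begin{proof}
Put $G=\uG_\ell(\F_\ell)$, and let $G^+$ be the image of the $\F_\ell$-points of the simply connected cover of the derived group.
We count pairs $(S,g)$, where $S$ is a maximal $\F_\ell$-torus and $g\in S(\F_\ell)$.
The number of tori whose type is a given conjugacy class $\mathfrak w$ of $\uW_\ell$ is
$|G|\,|\mathfrak w|/(|\uW_\ell|\,|S(\F_\ell)|)$, and $S(\F_\ell)\to G/G^+$ is surjective by Lang's theorem.
So each coset of $G^+$ carries exactly $|G^+|\,|\mathfrak w|/|\uW_\ell|$ pairs of type $\mathfrak w$.

The points of $S(\F_\ell)$ killed by some $\chi\in\Xi$ lie in boundedly many $\F_\ell$-subgroups of $S$, each of dimension less than $r$ and with boundedly many components.
Hence only $O(|G|/\ell)$ of the $|G|$ pairs have $g$ non-regular. A regular $g$ occurs in exactly one pair.
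It follows that a proportion $O(1/\ell)$ of $G$ is non-regular. It also follows that the average $m(g)$ of $F_\ell$ over $gG^+$ satisfies
$\sum_{g\in G}|m(g)|=O(|G|/\ell)$. Both estimates pass to $\bar\Gamma_\ell$, which has bounded index.

For large $\ell$ the group $G^+$ is generated by elements of order $\ell$, so it lies in every subgroup of $G$ of index less than $\ell$.
By Theorem \ref{known}(ii), the image of $\Gal_K$ in $\bar\Gamma_\ell\times\bar\Gamma_{\ell'}$ therefore contains $G^+\times1$.
We may thus replace $F_\ell$ by $m$ in the mean, which gives the second assertion.
\end{proof}

\subsection{Three lemmas on reflection groups}

\begin{lem}\label{hear}
Let $W,N\subset\GL_r(\R)$ be finite groups in which each characteristic polynomial occurs with the same frequency.
If $W$ is generated by reflections, then so is $N$.
\end{lem}

\begin{proof}
For $g$ of finite order, let $\lambda$ run over its eigenvalues different from $1$, with multiplicity. Let $c(g)$ be their number, and put
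$$\kappa(g)=\sum_\lambda\Big(\frac{12}{|1-\lambda|^2}-1\Big).$$
Then $\kappa(g)>0$ for $g\neq1$. We claim that a reflection group $W$ with $n_1$ reflections satisfies
\begin{equation}\label{identity}
(1+s)\sum_{g\in W}\kappa(g)s^{c(g)}=2n_1s\sum_{g\in W}s^{c(g)}.
\end{equation}
Let $m_1,\dots,m_r$ be the exponents of $W$, so that $\sum m_i=n_1$ and $\prod(m_i+1)=|W|$. Solomon's formula \cite{So63} is
$$\frac1{|W|}\sum_{g\in W}\frac{\det(1-ug)}{\det(1-tg)}=\prod_{i=1}^r\frac{1-ut^{m_i}}{1-t^{m_i+1}}.$$
Multiply by $|W|(1-t)^r/(1-u)^r$, put $t=e^{-2y}$ and $u=e^{-2y/s}$ with $s>0$, and let $y\to0$.
The term of $g$ on the left becomes
$$\prod_\lambda\frac{\sinh y}{\sinh(y/s)}\left(\frac{|1-\lambda|^2+4\sinh^2(y/s)}{|1-\lambda|^2+4\sinh^2y}\right)^{1/2}
=s^{c(g)}\Big(1+\frac{y^2}{6}(s^{-2}-1)\kappa(g)+O(y^4)\Big).$$
The $i$th factor on the right becomes
$$\frac{(m_i+1)\sinh(y)\sinh(y(m_i+1/s))}{\sinh(y(m_i+1))\sinh(y/s)}
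=(1+m_is)\Big(1+\frac{y^2}{3}m_i(s^{-1}-1)+O(y^4)\Big).$$
Comparing the constant terms and the coefficients of $y^2$ gives \eqref{identity}.

The frequency of the identity shows that $|N|=|W|$. So $N$ has $n_1$ reflections and satisfies \eqref{identity}.
The subgroup $N'$ generated by these reflections also satisfies \eqref{identity}, with the same $n_1$.
Subtracting, we obtain \eqref{identity} with both sums taken over $N\setminus N'$.
Suppose that this set is nonempty, and let $j$ be the minimum of $c$ on it. Then the coefficient of $s^j$ is positive on the left and zero on the right.
Hence $N=N'$.
\end{proof}

\begin{lem}\label{coset}
Let $N\subset\Delta\subset\Pi$, where $N$ is generated by reflections and is normal in $\Delta$. If $[\Delta]=[N]$, then $\Delta=N$.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_r$ be the degrees of $N$, and let $\theta\in\Delta$. We can choose basic invariants of $N$ that are eigenvectors of $\theta$.
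Molien's formula then gives roots of unity $\varepsilon_i$ with
$$\frac1{|N|}\sum_{g\in N}\frac1{\det(1-tg\theta)}=\prod_{i=1}^r\frac1{1-\varepsilon_it^{d_i}}.$$
For $h\in N$, the quotient $\prod(1-t^{d_i})/\det(1-th)$ is a polynomial, namely the graded trace of $h$ on the coinvariant algebra.
Each $g\theta$ is conjugate to such an $h$. So $\prod(1-t^{d_i})/\prod(1-\varepsilon_it^{d_i})$ is a polynomial, and it must be $1$ by degree.
The left side above therefore has a pole of order $r$ at $t=1$. This forces $g\theta=1$ for some $g\in N$.
\end{proof}

\begin{lem}\label{support}
Let $W$ and $N$ be full subgroups of $\Pi$ with $[W]=[N]$. Then they are isomorphic as reflection groups.
If $W$ has no irreducible factor of type $B_4$, they are conjugate in $\Pi$.
\end{lem}

\begin{proof}
Let $R$ be an irreducible Weyl group. To each reflection subgroup $H\subset R$ of maximal rank we attach a number $p(H)$, depending only on its conjugacy class,
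and an element $w(H)\in H$ with the following property.
\begin{enumerate}
\item[$(\ast)$] If a reflection subgroup $H'$ of maximal rank contains $w(H)$, then $p(H')\geq p(H)$. Equality implies that $H'$ is conjugate to $H$,
or that $R$ has type $F_4$ and both $H$ and $H'$ have type $B_4$.
\end{enumerate}
We use the classification of reflection subgroups and of conjugacy classes in \cite{Ca72},\cite{DPR13}. In type $A$ the only subgroup is $R$ itself.

In types $B_m$ and $D_m$, the group $H$ is a product of groups $B_k$ ($k\geq1$) and $D_k$ ($k\geq2$) over the blocks of a partition of the coordinates.
Let $w(H)$ be a negative $k$-cycle on each block $B_k$ and a positive $k$-cycle on each block $D_k$.
If $w(H)\in H'$, then the blocks of $H'$ are unions of blocks of $H$, and $H'\supset H$ if the blocks are the same.
So we may take for $p(H)$ the number of short reflections plus $m^2$ times the number of long ones.

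In the exceptional types we list the classes so that $w(H)$ lies in no later group, and we let $p$ decrease along the list.
For $G_2$ the list is $G_2$, $A_1\tilde A_1$, $A_2$, $\tilde A_2$, and the elements are a Coxeter element, $-1$, a long reflection and a short reflection.
For $F_4$ the list is the first row below, each entry being followed by its dual (long and short roots exchanged) when that is a different class.
The element $w(H)$ is a Coxeter element of the subsystem in the second row, or of its dual.
$$\begin{array}{cccccccccc}
F_4&A_2\tilde A_2&B_4&B_3\tilde A_1&D_4&A_3\tilde A_1&B_2^2&B_2A_1^2&A_1^2\tilde A_1^2&A_1^4\\
F_4&A_2\tilde A_2&B_4&B_3&D_4&A_2&B_2^2&B_2A_1&A_1\tilde A_1&A_1
\end{array}$$
These elements are excluded from the later groups by their characteristic polynomials, by the parities of the numbers of long and short reflections in a factorization,
and by the fact that the Coxeter elements of $A_2$ and $\tilde A_2$ are not conjugate.
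The one exception is that $w(B_4)$ also lies in the dual of $B_4$. We give these two classes the same value of $p$.

In type $E$ we order the classes by their index of connection:
\begin{align*}
&E_6;\ A_5A_1;\ A_2^3,\\
&E_7;\ D_6A_1,\,A_7;\ A_5A_2;\ D_4A_1^3,\,A_3^2A_1;\ A_1^7,\\
&E_8;\ E_7A_1,\,D_8;\ E_6A_2,\,A_8;\ D_6A_1^2,\,D_4^2,\,D_5A_3,\,A_7A_1;\ A_4^2;\ A_5A_2A_1;\ D_4A_1^4,\,A_3^2A_1^2;\ A_2^4;\ A_1^8.
\end{align*}
The index increases at each semicolon. Let $w(H)$ be a Coxeter element, except that in the factor $D_5$ we take negative cycles of lengths $3$ and $2$.
Then $\det(1-w(H))$ is the index of $H$. For any $w\in H'$, the number $\det(1-w)$ is divisible by the index of $H'$, because $1-w$ maps the weight lattice into the root lattice.
So only groups of equal index need to be compared. In $E_7$ they are separated by the cyclotomic factors $\Phi_{10}$ and $\Phi_6$ of the characteristic polynomial.
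In $E_8$ they are separated by $\Phi_{18}$; by $\Phi_{12}$; by $\Phi_{10},\Phi_6^2,\Phi_6$; and by $\Phi_6$.
(Recall that in type $A$ only the Coxeter elements have no eigenvalue $1$.) This proves $(\ast)$.

The reflections of $\Pi$ that fix $\X_0$ generate a normal subgroup $\prod_jR_j$, where the $R_j$ are irreducible Weyl groups.
A full subgroup is a product $H=\prod H_j$ of subgroups of maximal rank.
An element of $\Pi$ normalizing $R_j$ preserves each conjugacy class of such subgroups. In the simply laced case this is because the class is determined by its type.
Otherwise it is because a rational isometry cannot exchange the two root lengths.
So $p(H)=\sum_jp(H_j)$ can be defined to be invariant under conjugation by $\Pi$.

After conjugating $N$, we may assume that it contains $\prod_jw(W_j)$. Then $p(N_j)\geq p(W_j)$ for all $j$.
By symmetry $p(W)\geq p(N)$. So equality holds for every $j$, and $(\ast)$ gives the lemma.
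\end{proof}

\section{Two estimates for primes}

\subsection{Proof of Theorem \ref{cheb}}
We use Philippon's zero estimate for a group embedded in $(\mathbb P^1)^h$, where translations preserve degrees.

\begin{lem}\cite[Th\'eor\`eme 2.1]{Ph86}\label{zero}
Let $G$ be $\mathbb G_a^h$ or $\mathbb G_m^h$ over $\C$, written additively. Let $\Sigma\subset G$ be a finite set containing $0$, let $\mathfrak v$ be a subspace of the Lie algebra,
and let $T\geq0$ be an integer. Suppose that a nonzero polynomial, of degree at most $D_i$ in the $i$th variable with $D_i\geq1$, vanishes to order greater than $hT$
along $\mathfrak v$ at all sums of $h$ elements of $\Sigma$. Then there is a connected algebraic subgroup $G'$ of codimension $k\geq1$ such that
$$\binom{T+s}{s}\,\big|(\Sigma+G')/G'\big|\leq h^k\prod_{i\notin I}D_i .$$
Here $s=\dim\mathfrak v/(\mathfrak v\cap\mathrm{Lie}\,G')$, and $I$ is any set of $h-k$ coordinates that are algebraically independent on $G'$.
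\end{lem}

Indeed, the cited theorem bounds the left side by the ratio of the degrees of $G$ and $G'$ for $\mathcal O(D_1,\dots,D_h)$.
The first degree is $h!\prod_iD_i$, and the second is at least $(h-k)!\prod_{i\in I}D_i$.

\begin{lem}\label{rank}
Let $L/\Q$ be Galois of degree $d$, let $U\subset L$ be a $\Q$-subspace, and let $J\subset\Gal(L/\Q)$.
The matrix $(\sigma u)_{u\in U,\sigma\in J}$ has rank at least $(|J|/d)\dim U$.
\end{lem}

\begin{proof}
Choose a set $I$ of $\dim U$ automorphisms that are linearly independent on $U$. Each translate $\tau I$ has the same property,
and the mean of $|\tau I\cap J|$ over $\tau$ is $|I||J|/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheb}]
Assume $\epsilon<1/2$. Throughout, $\delta$ is small and $x$ is large in terms of $\epsilon$.
Adjoining a fixed cyclotomic field, we may assume that $d=[L:\Q]\geq2/\epsilon$. The ramified primes are at most $\rd(L)^2$.
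By Mertens' theorem, applied together with the bound for the complement of $C$, it suffices to prove that
\begin{equation}\label{upper}
\sum_{x^\epsilon<p\leq x,\ \Frob_p\subset C}\frac{\log p}{p}\leq\Big(\frac{|C|}{d}+3\epsilon\Big)\log x
\end{equation}
and then to rescale $\epsilon$. Choose a subset $J\supset C\cup\{1\}$ of the Galois group whose size $m=\theta d$ satisfies $\epsilon\leq\theta\leq|C|/d+2\epsilon$. Note that $m\geq2$.

\smallskip\noindent\emph{Points and monomials.}
In the Minkowski embedding, a nonzero element of the inverse different has length at least $\sqrt d/\rd(L)$, by the inequality of arithmetic and geometric means.
The transference theorem \cite{Ba93} therefore gives a $\Q$-basis $\omega_1,\dots,\omega_d$ of $L$ consisting of algebraic integers whose conjugates have absolute value at most $\sqrt d\rd(L)$.
For an integer $B\geq1$, put
$$\Lambda_B=\Big\{\sum_ik_i\omega_i:\ k_i\in\Z,\ 0\leq k_i<B\Big\}.$$
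View $\alpha\in L$ as the point of $\C^J$ with coordinates $Y_\sigma=\sigma\alpha$. Give $Y_1$ weight $1$, and give every other variable weight $H=x^\epsilon$.
Order the monomials by weight, and lexicographically within each weight. Call a monomial \emph{standard for $B$} if its restriction to $\Lambda_B$ is not a linear combination of
the restrictions of smaller monomials. As $Y_1$ separates the points, there are exactly $B^d$ standard monomials.

By linear duality, their exponents are the least exponents in the Taylor series of the nonzero functions
\begin{equation}\label{expsum}
f(z)=\sum_{\alpha\in\Lambda_B}c_\alpha\exp\Big(\sum_{\sigma\in J}(\sigma\alpha)z_\sigma\Big),\qquad c_\alpha\in\C.
\end{equation}
Multiplying two such functions, we see that the product of monomials standard for $B$ and for $B'$ is standard for $B+B'$. Put
$$b=\lceil x^\theta\rceil,\qquad B=(d^2+d)b,\qquad M=B^d,\qquad A=\lfloor x^{1+\epsilon/3}\rfloor .$$
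Sum over the monomials standard for $B$: let $S_1$ be the sum of their degrees in $Y_1$, and $S_2$ the sum of their total degrees in the other variables. We claim that
\begin{equation}\label{degrees}
S_1\geq MA/e,\qquad S_2\leq Mx^{1+\epsilon/6}.
\end{equation}

\smallskip\noindent\emph{The lower bound for $S_1$.}
We show that $Y_1^A$ is standard for $db$. If not, a nonzero polynomial of degree at most $A$ in $Y_1$, and at most $D=A/H$ in each other variable, vanishes on $\Lambda_{db}$.
Apply Lemma \ref{zero} to $\mathbb G_a^m$ with $\Sigma=\Lambda_b$ and $T=0$. We obtain a linear subspace $G'$ of codimension $k\geq1$.

By Lemma \ref{rank}, $\theta\dim_\Q(L\cap G')\leq m-k$. So $L\cap G'$ has codimension at least $k/\theta$ in $L$, and $|(\Sigma+G')/G'|\geq b^{k/\theta}$.
If $Y_1$ is nonzero on $G'$, we can include it in $I$, and we get $b^{k/\theta}\leq(mD)^k$.
If $Y_1$ vanishes on $G'$, then $L\cap G'=0$, and we get $b^d\leq(mD)^mH$. In both cases
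$$x\leq b^{1/\theta}\leq mDH^{1/2}\leq d\,x^{1-\epsilon/6},$$
which is false. Now multiply $Y_1^A$ by the monomials standard for $d^2b$. This gives $(d^2b)^d\geq M/e$ monomials standard for $B$, each of degree at least $A$ in $Y_1$.

\smallskip\noindent\emph{The upper bound for $S_2$.}
A function \eqref{expsum} is the restriction to $\exp(\mathfrak v)$ of a polynomial on $\mathbb G_m^d$ of degree less than $B$ in each variable, where
$\mathfrak v$ is spanned by the vectors $(\sigma\omega_i)_i$ with $\sigma\in J$. Suppose that it is nonzero and vanishes at $0$ to order greater than $dT$.
Apply Lemma \ref{zero} with $\Sigma=\{0\}$. The characters trivial on $G'$ span a $\Q$-subspace of $L$ of dimension $k$, so $s\geq\theta k$ by Lemma \ref{rank}.
Hence $(T/s)^s\leq(dB)^{s/\theta}$, and
$$T\leq d(dB)^{1/\theta}\leq d(4d^3)^{1/\epsilon}x .$$
So every nonzero $f$ has a nonzero Taylor coefficient of total degree at most $x^{1+\epsilon/6}$.
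Every standard monomial therefore has weight at most $Hx^{1+\epsilon/6}$. This proves \eqref{degrees}.

\smallskip\noindent\emph{The determinant.}
Let $\mathcal D\in L$ be the determinant of the values on $\Lambda_B$ of the $M$ monomials standard for $B$. It is a nonzero algebraic integer.
The conjugates of the elements of $\Lambda_B$ have absolute value at most $Q=d^{3/2}B\rd(L)=x^{\theta+O(\delta)}$. Thus
$$\frac1d\log|N_{L/\Q}\mathcal D|\leq M\log M+(S_1+S_2)\log Q .$$

Let $p$ occur in \eqref{upper}, let $\mathfrak P$ be a prime of $L$ above $p$, and let $\sigma\in C$ be its arithmetic Frobenius.
In each standard monomial, replace the factor $Y_1^a$ by $Y_1^{a-pj}(Y_1^p-Y_\sigma)^j$, where $j=\lfloor a/p\rfloor$.
Since $p>H$, this adds only monomials of smaller weight. On $\Lambda_B$ these are combinations of smaller standard monomials, so $\mathcal D$ is unchanged.
As $\alpha^p\equiv\sigma\alpha\pmod{\mathfrak P}$, the new row is divisible by $\mathfrak P^j$.
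We sum over all rows, all $\mathfrak P$ and all $p$ in \eqref{upper}, and use $\sum_{p\leq x}\log p\leq2x$. This gives
$$\frac1d\log|N_{L/\Q}\mathcal D|\geq S_1\sum_p\frac{\log p}p-2xM .$$
Divide the two bounds by $S_1$. By \eqref{degrees} and $\log M\leq x$, we get $\sum_p(\log p)/p\leq(1+o(1))\log Q+o(1)$. This implies \eqref{upper}.
\end{proof}

For a bounded function $f$ on the places of $K$, put
$$\mu_x(f)=\frac1{\log x}\sum_{Nv\leq x}f(v)\frac{\log Nv}{Nv}.$$
We use the same notation for sets. A set with $\mu_x\to0$ has Dirichlet density zero. If a set has a natural density, then $\mu_x$ tends to that density.

\begin{cor}\label{level}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for large $x$. If $\ell,\ell'\leq x^{2\delta}$ and $f$ is a class function on the image of
$\bar\rho_\ell\times\bar\rho_{\ell'}$ with values in $[-1,1]$, then $\mu_x(f(\Frob_v))$ differs from the mean of $f$ by at most $\epsilon$.
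\end{cor}

\begin{proof}
Let $L$ be the Galois closure over $\Q$ of the field cut out by $\bar\rho_\ell\times\bar\rho_{\ell'}$. Its degree is $(\ell\ell')^{O(1)}$.
By \cite[Proposition 6]{Se81b}, $\rd(L)$ is at most the degree times the product of the ramified primes, so it is also $(\ell\ell')^{O(1)}$.
The function induced from $f$ to $\Gal(L/\Q)$ is bounded by $[K:\Q]$ and has the same mean as $f$.
Its value at $\Frob_p$ is the sum of $f(\Frob_v)$ over the places $v\mid p$ of degree one. Apply Theorem \ref{cheb} to its superlevel sets.
The ramified places and those of higher degree contribute $o(1)$.
\end{proof}

\subsection{A large sieve for monomial representations}
An Artin representation $\pi$ of $\Q$ is \emph{monomial} if it is induced from a one-dimensional character of an open subgroup.
Put $\pi(p)=\operatorname{tr}\pi(\Frob_p)$ if $\pi$ is unramified at $p$, and $\pi(p)=0$ otherwise.

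\begin{prop}\label{sieve}
Given $D,c,\delta,\eta>0$, there is an integer $B$ with the following property for large $x$. Let $|a_p|\leq1$ for all primes $p$.
Let $\pi_1,\dots,\pi_h$ be monomial representations of dimension at most $D$ and conductor at most $x^c$, no two of which share an irreducible constituent. If
$$\Bigg|\sum_{x^\delta\leq p\leq x^{2\delta}}\frac{a_p\pi_j(p)}p\Bigg|\geq\eta\qquad\text{for all }j,$$
then $h<B$.
\end{prop}

\begin{proof}
Extend $a$ and the $\pi_j$ multiplicatively to squarefree integers. Let $k$ be a large integer depending on $D,c,\delta$.
Let $\mathcal N$ be the set of products of $k$ distinct primes in $[x^\delta,x^{2\delta}]$. Raising the hypothesis to the $k$th power gives
\begin{equation}\label{amplify}
\Big|\sum_{m\in\mathcal N}a_m\pi_j(m)/m\Big|\geq\eta^k/k!-o(1).
\end{equation}

Let $\lambda_e$ be upper bound sieve weights of dimension $D^2$ for the primes below $x^\delta$ \cite[Lemma 6.3]{IK04}.
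Thus $\lambda_1=1$, $|\lambda_e|\leq1$, and $\sum_{e\mid m}\lambda_e\geq0$ for all $m$. The weights are supported on squarefree $e\leq x^{O_D(\delta)}$ composed of such primes.
For every multiplicative density $g$ of dimension $D^2$ they satisfy $\sum_e\lambda_eg(e)\ll\prod_{p<x^\delta}(1-g(p))$.
Fix a smooth function $\phi:\R\to[0,1]$ that equals $1$ on $[k\delta,2k\delta]$ and is supported in $[k\delta-1,2k\delta+1]$. Define a positive semidefinite form by
$$\langle f,f'\rangle=\sum_{m\text{ squarefree}}\frac{f(m)\overline{f'(m)}}m\,\phi\Big(\frac{\log m}{\log x}\Big)\sum_{e\mid m}\lambda_e .$$
The weight of each $m\in\mathcal N$ is $1/m$.

Put $\beta=1+1/\log x$. We have $|\pi_j(p)|\leq D$ and $\phi(\log m/\log x)/m\ll m^{-\beta}$. Taking $g(p)=D^2p^{-\beta}/(1+D^2p^{-\beta})$, we find
$$\langle\pi_j,\pi_j\rangle\ll\prod_p(1+D^2p^{-\beta})\sum_e\lambda_eg(e)\ll\prod_{p\geq x^\delta}(1+D^2p^{-\beta})\ll1 .$$

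Let $i\neq j$. By Mackey's formula, $\pi_i\otimes\overline\pi_j$ is a sum of monomial representations, and it has no trivial constituent.
Its $L$-function is therefore a product of entire Hecke $L$-functions. By the convexity bound it is $O((x|s|)^{c_1})$ for $\Re s\geq3/4$, with $c_1=c_1(D,c)$.
The Dirichlet series $\sum\pi_i(m)\overline{\pi_j(m)}m^{-s}$ over the squarefree multiples $m$ of $e$ is this $L$-function times an Euler product
that is holomorphic and $O(x)$ in the same half-plane. Mellin inversion and a shift of the contour to $\Re s=3/4$ give
$$\langle\pi_i,\pi_j\rangle\ll x^{c_2-k\delta/4},$$
where $c_2$ is independent of $k$. Choose $k$ so that this is $o(1)$.

Apply the Bombieri--Hal\'asz inequality $\sum_j|\langle f,\pi_j\rangle|^2\leq\langle f,f\rangle\max_i\sum_j|\langle\pi_i,\pi_j\rangle|$
to the function $f$ equal to $\overline a$ on $\mathcal N$ and to $0$ elsewhere. We have $\langle f,f\rangle\leq1$, so \eqref{amplify} gives $h\ll1+o(h)$.
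Hence $h$ is bounded.
\end{proof}

\section{Comparison of Galois groups and Weyl groups}

\subsection{Proof of Theorem \ref{main}}
Let $\sB$ be a set of regular places with $\limsup_x\mu_x(\sB)>0$. A \emph{family in $\sB$} consists of a subgroup $N\subset\Pi$, a sequence $x_k\to\infty$,
Galois extensions $M_k/\Q$, and sets $\sB_k\subset\{v\in\sB:Nv\leq x_k\}$, such that
\begin{enumerate}[(a)]
\item $\inf_k\mu_{x_k}(\sB_k)>0$;
\item for $v\in\sB_k$, the field $F_v$ contains $M_k$, and $\varphi_v(\Gal_{M_k})$ is conjugate to $N$.
\end{enumerate}
Families exist, with $M_k=\Q$, by the pigeonhole principle. Call a family \emph{minimal} if $|N|$ is as small as possible among the families in $\sB$.
A minimal family satisfies
\begin{equation}\label{spread}
\sup_{M'}\ \mu_{x_k}(\{v\in\sB_k:\ F_v\supset M'\})\longrightarrow0\qquad(k\to\infty),
\end{equation}
where $M'$ runs over the Galois extensions of $\Q$ that strictly contain $M_k$.
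Otherwise a subsequence and the pigeonhole principle would produce a family with a smaller group.

\begin{prop}\label{mainprop}
For a minimal family the following assertions hold.
\begin{enumerate}[(i)]
\item Let $\cL'\subset\cL_1$ be infinite. For each large $k$, some $\ell\in\cL'$ splits completely in $M_k$ and satisfies $[\uW_\ell]\subset[N]$.
\item There are infinitely many $\ell\in\cL_1$ with $u_{\uW_\ell}=u_N$.
\end{enumerate}
\end{prop}

We deduce Theorem \ref{main} from this proposition. Fix a minimal family in $\sB$.

\smallskip\noindent\emph{The group $N$.}
By (ii) and Lemma \ref{hear}, $N$ is generated by reflections. These are conjugate to reflections of some $\uW_\ell$, so they fix $\X_0$.
The dimension of the fixed space of $N$ is the mean of the trace, which by (ii) is $\dim\X_0$. Hence $N$ is full.
By (i), $[\uW_\ell]\subset[N]$ for all but finitely many $\ell\in\cL_1$, and by (ii) equality holds for infinitely many.
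So $[N]$ depends neither on $\sB$ nor on the family. Fix one such group and call it $W$.

\smallskip\noindent\emph{The fields $M_k$.}
There are boundedly many fields between $M_k$ and $E_0M_k$. By \eqref{spread}, for large $k$ there is $v\in\sB_k$ with $F_v\cap E_0M_k=M_k$.
Normalize $\varphi_v$ so that $\varphi_v(\Gal_{M_k})=N$. Then $N=\varphi_v(\Gal_{E_0M_k})$ is a normal subgroup of $\Delta=\varphi_v(\Gal_{E_0})$.
By Chebotarev's theorem, each element of $\Delta$ is conjugate to $\varphi_v(\Frob_\ell)$ for arbitrarily large $\ell$ split in $E_0$.
By \eqref{recip} and \S\ref{tori}, its class lies in $[\uW_\ell]\subset[N]$.
Lemma \ref{coset} gives $\Delta=N$, that is, $M_k=F_v\cap E_0$. Passing to a subsequence, we may assume that $M_k=M$ is constant.

Using \eqref{spread} again, choose inductively places $v_1,v_2,\dots$ in $\bigcup_k\sB_k$ with $F_{v_j}\cap(F_{v_1}\cdots F_{v_{j-1}})=M$.
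These fields are linearly disjoint over $M$. Among the primes $\ell$ split in $M$, consider those for which some class of $[W]$ is missing from
$\varphi_{v_1}(\Frob_\ell),\dots,\varphi_{v_j}(\Frob_\ell)$. They have relative density at most $|\Pi|(1-1/|\Pi|)^j$.
Letting $j\to\infty$, we see that every $\ell$ split in $M$, outside a set of density zero, has the following property.
\begin{enumerate}
\item[$(\dagger)$] Each class in $[W]$ contains $\varphi_{v_j}(\Frob_\ell)$ for some $j$ such that $v_j\nmid\ell$ and $\bar\rho_\ell(\Frob_{v_j})$ is regular.
\end{enumerate}
Applied to the trivial class, $(\dagger)$ shows that every large such $\ell$ lies in $\cL_1$.
Conversely, all but finitely many $\ell\in\cL_1$ split in $M$, by (i).
A Galois number field is determined by its set of split primes up to density zero. So $M$ depends neither on $\sB$ nor on the family. Call it $E$.

\smallskip\noindent\emph{The set $\sS$.}
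Let $\sS$ be the set of regular $v$ such that $F_v\supset E$ and $\varphi_v(\Gal_E)$ is a full subgroup $N_v$ with $[N_v]=[W]$.
We have shown that every $\sB$ as above meets $\sS$. Hence $\mu_x$ tends to $0$ on the complement of $\sS$.
With Lemma \ref{support}, this proves Theorem \ref{main}(ii).

If $M'\supsetneq E$ is Galois over $\Q$, then $\mu_x$ also tends to $0$ on the set of regular $v$ with $F_v\supset M'$.
Otherwise a minimal family in that set would have $M_k=E$ along a subsequence, contradicting \eqref{spread}.
Applying this to the subfields of the Galois closure of $L$ proves Theorem \ref{main}(iii).

\smallskip\noindent\emph{The set $\cL$.}
Let $\cL$ be the set of large primes that split in $E$ and satisfy $(\dagger)$, and let $\ell\in\cL$.
By \S\ref{tori}, both $\uG_\ell$ and $\bG_\ell$ are split, and $[W]$ is contained in both $[\uW_\ell]$ and $[W_\ell]$. We already know that $[\uW_\ell]\subset[W]$.

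Let $w\in W_\ell$. The split group $\bG_\ell$ has an unramified maximal torus $S$ of type $w$.
The regular elements that are $\bG_\ell(\Q_\ell)$-conjugate into $S(\Q_\ell)$ form an open set. It meets the open subgroup $\Gamma_\ell$, because $\Gamma_\ell\cap S(\Q_\ell)$ is Zariski dense in $S$.
By Chebotarev's theorem this set contains $\rho_\ell(\Frob_v)$ for a set of $v$ of positive lower density, hence for some $v\in\sS$.
For this $v$, the prime $\ell$ is unramified in $F_v$, and $w$ is conjugate to $\varphi_v(\Frob_\ell)\in N_v$. Therefore
$$[W_\ell]=[\uW_\ell]=[W]=[N_v]\qquad\text{for all }\ell\in\cL,\ v\in\sS .$$
Lemma \ref{support} now gives Theorem \ref{main}(i). If $W$ has no factor of type $B_4$, it also shows that $N_v$ is conjugate to $W_\ell$ in $\Pi$.
We can then choose the point $t\in\bT(\overline\Q)$ defining $\varphi_v$ so that $N_v=W_\ell$. The map $e_i(t)\mapsto e_i$ is the bijection required in Theorem \ref{main}(iv).
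Corollary \ref{factor} follows, since the irreducible factors of $P_v$ over $E$ correspond to the orbits of $\Gal(F_v/E)$ on its roots. \qed

\subsection{Proof of Proposition \ref{mainprop}}
Put $\beta=\inf_k\mu_{x_k}(\sB_k)>0$. Let $\EE_k$ denote the mean over $v\in\sB_k$ with weights proportional to $(\log Nv)/Nv$.
For a prime $\ell$ and a conjugacy class $\mathfrak c$ of $\Pi$, define
$$\nu_{k,\ell}(\mathfrak c)=\EE_k\big(\mathbf 1[\ell\text{ is unramified in }F_v\text{ and }\varphi_v(\Frob_\ell)\in\mathfrak c]\big).$$
We write $\|\cdot\|$ for the maximum norm on functions of $\mathfrak c$. We first compute $\nu_{k,\ell}$ from the mod $\ell$ monodromy.

\begin{prop}\label{first}
For every $\eta>0$ there exist $\delta>0$ and $y>0$ such that the following holds for large $k$.
If $\omega$ is a probability measure on $\cL_1\cap[y,x_k^{2\delta}]$ whose atoms have mass at most $1/y$, then
$$\int\|\nu_{k,\ell}-u_{\uW_\ell}\|\,d\omega(\ell)\leq\eta .$$
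\end{prop}

\begin{proof}
Let $\epsilon>0$, and take $\delta$ from Corollary \ref{level}. Let $F$ be the indicator function of a class $\mathfrak c$.
View $F_\ell$ as a function of $v$ through $\bar\rho_\ell(\Frob_v)$, with value $0$ if $v\mid\ell$.
By Lemma \ref{modl} and Corollary \ref{level}, the places at which \eqref{recip} does not apply have $\mu_{x_k}$-measure $O(\epsilon+1/y)$. Hence
$$\nu_{k,\ell}(\mathfrak c)-u_{\uW_\ell}(\mathfrak c)=\EE_k(F_\ell)+O\big(\beta^{-1}(\epsilon+1/y)\big).$$
Let $a_\ell$ be the sign of $\EE_k(F_\ell)$. The Cauchy--Schwarz inequality gives
$$\int|\EE_k(F_\ell)|\,d\omega(\ell)=\EE_k\Big(\int a_\ell F_\ell\,d\omega(\ell)\Big)
\leq\beta^{-1/2}\Big(\iint|\mu_{x_k}(F_\ell F_{\ell'})|\,d\omega(\ell)\,d\omega(\ell')\Big)^{1/2}.$$
The diagonal $\ell=\ell'$ contributes $O(1/y)$ to the double integral. Off the diagonal, the integrand is $O(\epsilon+1/y)$, again by Lemma \ref{modl} and Corollary \ref{level}.
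Now choose $\epsilon$ and $1/y$ small in terms of $\beta$, $\eta$ and $|\Pi|$.
\end{proof}

We next compute $\nu_{k,\ell}$ from the Frobenius fields.

\begin{prop}\label{second}
For every fixed $\delta>0$, we have $\sum_\ell\ell^{-1}\|\nu_{k,\ell}-u_N\|\to0$ as $k\to\infty$.
Here $\ell$ runs over the primes in $I_k=[x_k^\delta,x_k^{2\delta}]$ that split completely in $M_k$.
\end{prop}

\begin{proof}
For $v\in\sB_k$, normalize $\varphi_v$ so that $\varphi_v(\Gal_{M_k})=N$, and put $\Delta_v=\varphi_v(\Gal_\Q)$.
Fix a class $\mathfrak c$ of $\Pi$, and put $f=\mathbf 1_{\mathfrak c}-u_N(\mathfrak c)$.

A class function on $N$ that is orthogonal to every $\Ind_Z^N\psi$, with $Z$ cyclic and $\psi\neq1$, is constant on each cyclic subgroup. Hence it is constant.
As $f|_N$ has mean zero, we can therefore write $f|_N=\sum c_{Z,\psi}\Ind_Z^N\psi$ with all $\psi\neq1$.
Let $\pi_{v,Z,\psi}$ be the monomial representation $(\Ind_Z^{\Delta_v}\psi)\circ\varphi_v$.
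Since $N$ is normal in $\Delta_v$ and $f$ is a class function on $\Pi$, every $\ell$ unramified in $F_v$ satisfies
$$\sum_{Z,\psi}c_{Z,\psi}\,\pi_{v,Z,\psi}(\ell)=
\begin{cases}[M_k:\Q]\,f(\varphi_v(\Frob_\ell))&\text{if $\ell$ splits completely in $M_k$,}\\0&\text{otherwise.}\end{cases}$$
By \eqref{disc}, each $F_v$ is ramified at only $O(1/\delta)$ primes of $I_k$, so the ramified primes contribute $o(1)$.
It thus suffices to prove, for fixed $(Z,\psi)$ and $\pi_v=\pi_{v,Z,\psi}$, that
\begin{equation}\label{small}
\sum_{\ell\in I_k}\frac{|\EE_k(\pi_v(\ell))|}{\ell}\longrightarrow0 .
\end{equation}

For suitable $a_\ell$ of absolute value $1$, the left side equals $\EE_k(b_v)$, where $b_v=\sum_{\ell\in I_k}a_\ell\pi_v(\ell)/\ell$. The $b_v$ are bounded.
Given $\eta>0$, let $\sB_k'$ be the set of $v\in\sB_k$ with $|b_v|\geq\eta$.
Choose a maximal subset $\sB_k''\subset\sB_k'$ for which no two of the $\pi_v$ share a constituent.
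The conductors are $x_k^{O(1)}$ by \eqref{disc}, so Proposition \ref{sieve} bounds $|\sB_k''|$ independently of $k$.

If $v\in\sB_k'$, then $\pi_v$ shares a constituent $\tau$ with $\pi_{v'}$ for some $v'\in\sB_k''$.
Since $\psi\neq1$ and $Z$ lies in the normal subgroup $N$, the representation $\pi_v$ has no nonzero $\Gal_{M_k}$-invariants.
Hence $\tau$ is nontrivial on $\Gal_{M_k}$. As $\tau$ factors through $\Gal((F_v\cap F_{v'})/\Q)$, the field $F_v\cap F_{v'}$ strictly contains $M_k$.
There are boundedly many possibilities for this field, so $\mu_{x_k}(\sB_k')\to0$ by \eqref{spread}.
Thus $\limsup_k|\EE_k(b_v)|\leq\eta$, and \eqref{small} follows.
\end{proof}

It remains to compare the two computations.

\begin{proof}[Proof of Proposition \ref{mainprop}]
Take $\delta$ and $y$ from Proposition \ref{first} with $\eta=1/(8|\Pi|)$. Suppose that $\ell\in\cL_1$ satisfies
\begin{equation}\label{close}
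\|\nu_{k,\ell}-u_{\uW_\ell}\|\leq\frac1{4|\Pi|}.
\end{equation}
Then $\nu_{k,\ell}$ is positive on every class of $[\uW_\ell]$. The trivial class shows that $\ell$ splits completely in some $F_v$ with $v\in\sB_k$, hence in $M_k$.
So $\nu_{k,\ell}$ is supported on $[N]$, and $[\uW_\ell]\subset[N]$.

For (i), let $\omega$ be the uniform measure on a fixed set of $\lceil y\rceil$ primes of $\cL'$ that exceed $y$.
For large $k$, Proposition \ref{first} shows that one of them satisfies \eqref{close}.

For (ii), consider the primes in $I_k$ that split completely in $E_0$. For large $k$ they belong to $\cL_1$, and the sum of their reciprocals tends to $(\log2)/[E_0:\Q]$.
Let $\omega$ be the probability measure on them that is proportional to $1/\ell$.
By Proposition \ref{first}, the inequality \eqref{close} holds on a set of $\omega$-measure at least $1/2$. All primes of this set split in $M_k$.
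By Proposition \ref{second}, for large $k$ one of them also satisfies $\|\nu_{k,\ell}-u_N\|\leq1/(4|\Pi|)$.
Then $\|u_{\uW_\ell}-u_N\|<1/|\Pi|$. Both measures take values in $|\Pi|^{-1}\Z$, so they are equal.
Since $\ell\geq x_k^\delta$, we obtain infinitely many such primes as $k\to\infty$.
\end{proof}

\end{document}
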